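\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{lm}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\Large \bf Rescaling near a pair of homoclinic tangencies\\[3pt] without normal forms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.7cm}

\noindent{\bf Abstract.}
We give a short, self-contained proof of a theorem of Gonchenko, Li and Turaev: in a generic three-parameter unfolding of two simple quadratic homoclinic tangencies of a strongly dissipative system, double-round return maps can be rescaled to the family $\bar Y=M_2-(M_1-Y^2)^2+M_3Y$. The proof works in every dimension and every smoothness $r\geq 2$, treats saddles and saddle-foci together, and uses no normal form.

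\section{Introduction}

Stability windows in parameter planes of dissipative chaotic systems come in a few recurring shapes. The best known is the ``shrimp'' \cite{Gal93}, or cross-road area. When a third parameter is varied, a shrimp can turn into a spring area or a saddle area \cite{BC91a,BC91c}. These transitions all occur in the family
\begin{equation}\label{model}
\bar Y=M_2-(M_1-Y^2)^2+M_3Y .
\end{equation}

Homoclinic tangencies account for the appearance of this family in systems of any dimension. The splitting of one tangency produces stable periodic orbits \cite{GaS73,N74}, and the corresponding return maps rescale to the parabola map \cite{LTY}. Gonchenko, Li and Turaev \cite{GLT} showed that orbits which pass near two tangencies are governed by \eqref{model}. Their proof starts from three lemmas of \cite{GST08}: a $C^r$ normal form near the saddle, estimates for the iterates of this normal form, and an expansion of the global maps. It continues with four changes of variables, in which leading and non-leading stable directions get different scales. The same normal form underlies recent rescaling results, such as \cite{Tom26}.

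In this paper we prove the theorem directly, in any coordinates where the local stable and unstable manifolds are straight. There are two observations. First, only two derivatives of a long passage near the saddle have to be known precisely. Each is a product of almost constant factors, and an elementary inequality gives its asymptotics. Second, once the boxes are centered at the right points, all stable variables can be given the same scale. The rescaling then comes down to six partial derivatives.

The limit map, the scaling factors and the way the third parameter is used are those of \cite{GLT}. The closest work in method is by Berger \cite{Be18}. For H\'enon-like maps of the plane he obtained the case $M_3=0$ from distortion bounds in cross-coordinates, building on \cite{PY09}, and our centering of the boxes at tangency points follows that approach. The cross-coordinates are due to Shilnikov \cite{Sh67}, and we construct them by Irwin's sequence-space method \cite{Ir70}. The estimate of products is of the kind used in Levinson's asymptotic integration \cite{Lev48,BL87}. Apart from the invariant manifolds that enter the hypotheses, none of these works is needed to follow the proof.

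\section{Problem setting and results}

\subsection{Double-round orbits near a pair of tangencies}

Let $f_\eps$, $\eps\in\R^3$, be a family of diffeomorphisms of an $(n+1)$-dimensional manifold, or of flows on an $(n+2)$-dimensional one, which is $C^r$ jointly in variables and parameters, $2\le r<\infty$. Suppose that $f_0$ has a saddle periodic orbit with one unstable multiplier. Let $O$ be a point of this orbit and $T_0$ the {\em local map}, that is, the period map or the Poincar\'e map near $O$. By the stable manifold theorem with parameters (see \cite{book}), there are coordinates $(x,y)\in\R^n\times\R$, jointly $C^r$ with $\eps$, in which $W^s_{loc}=\{y=0\}$ and $W^u_{loc}=\{x=0\}$.

Suppose also that $f_0$ has two orbits $\Gamma_1,\Gamma_2$ of quadratic homoclinic tangency. Take points $P_i^-=(0,y_i^-)$ and $P_i^+=(x_i^+,0)$ on $\Gamma_i$, and let $T_i$ be the {\em global map} along $\Gamma_i$ from a neighborhood of $P_i^-$ to a neighborhood of $P_i^+$. We write $T_i=(F_i,G_i)$ for $i=0,1,2$. For $i=1,2$, at the point $P_i^-$ and $\eps=0$, put
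$$
b_i=\partial_yF_i,\qquad c_i=\partial_xG_i,\qquad d_i=\tfrac12\partial_y^2G_i .
$$
A quadratic tangency means that $\partial_yG_i=0$ and $d_i\ne0$ there. Since $DT_i$ is invertible, $b_i\neq0$. After a linear change of $x$ we may assume $b_2=(1,0,\dots,0)^\top$. The object of study is the return map
$$
T_{km}=T_2T_0^mT_1T_0^k ,
$$
which acts near $P_2^+$. Only the maps $T_0,T_1,T_2$ are used below, so flows need no separate treatment.

\subsection{Three-parameter unfoldings and the main theorem}

Let $\gamma=\gamma(\eps)$ be the unstable multiplier of $O$ and $\lambda_1=\lambda_1(\eps)$ a stable multiplier of largest modulus. We assume that $\lambda_1$ is simple and that every stable multiplier other than $\lambda_1,\bar\lambda_1$ has smaller modulus. If $\lambda_1$ is real, $O$ is a {\em saddle}, and we put $\K=\R$, $n_s=1$. Otherwise $O$ is a {\em saddle-focus}, and we put $\K=\mathbb C$, $n_s=2$. The system is {\em strongly dissipative} if $|\lambda_1\gamma|<1$, that is,
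$$
\theta=-\ln|\lambda_1|/\ln|\gamma|>1 .
$$

For $i=1,2$, the splitting parameter $\mu_i(\eps)$ is the critical value of $y\mapsto G_i(0,y,\eps)$ near $y_i^-$. Let $\mu_3=\theta(\eps)-\theta(0)$ for a saddle, and $\mu_3=\arg\lambda_1(\eps)-\arg\lambda_1(0)$ for a saddle-focus. The functions $\lambda_1,\gamma,\mu_j$ are $C^{r-1}$. The unfolding is {\em generic} if $\det(\partial\mu/\partial\eps)\ne0$ at $\eps=0$. This does not depend on the coordinates, because changing them multiplies $d\mu_1(0)$ and $d\mu_2(0)$ by non-zero constants.

At $\eps=0$, the manifold $W^s_{loc}$ carries the strong stable foliation $\mathcal F^{ss}$, with leaves of dimension $n-n_s$, and $W^u_{loc}$ lies in an extended unstable manifold $W^{ue}$ of dimension $n_s+1$, see \cite{HPS,book}. We use only that their tangent spaces form continuous invariant fields along $W^s_{loc}$ and $W^u_{loc}$, respectively. At $O$, the first field is the non-leading stable eigenspace, and the second is spanned by the eigenspaces of $\gamma,\lambda_1,\bar\lambda_1$. In \cite{GLT} the tangency $\Gamma_i$ is called {\em simple} if

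\smallskip
\noindent{\bf (C1)} $P_i^+$ does not belong to the leaf of $\mathcal F^{ss}$ through $O$;

\noindent{\bf (C2)} $T_iW^{ue}$ is transverse at $P_i^+$ to the leaf of $\mathcal F^{ss}$ through $P_i^+$.
\smallskip

\noindent We shall not need (C1).

A function of phase variables and parameters is written $o_r(1)$ if it tends to zero uniformly, together with all its derivatives of order at most $r$ that involve at most $r-2$ differentiations in the parameters. This is the regularity given by \cite[Lemmas 2 and 4]{GLT}. For $\rho>1$ let
$$
Q_\rho=[-\rho,\rho]^2\times I_\rho ,
$$
where $I_\rho=[-\rho,\rho]$ for a saddle-focus and $I_\rho=\pm[\rho^{-1},\rho]$ for a saddle, with a sign determined in the proof.

\begin{theorem}[{\cite[Theorem 2]{GLT}}]\label{main}
Let $f_\eps$ be a generic unfolding of a strongly dissipative system with two quadratic homoclinic tangencies that satisfy {\rm (C2)}. Then there are a sequence of pairs $k,m\to+\infty$, numbers $\rho=\rho_{km}\to+\infty$ and regions $\Delta_{km}$ in the $\mu$-space, converging to $\mu=0$, with the following properties.

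{\rm (a)} The region $\Delta_{km}$ is mapped $C^{r-1}$-diffeomorphically onto $Q_\rho$ by
\begin{equation}\label{M}
M_1=C_1\gamma^{\frac{2k+4m}3}(\mu_1+\nu_1),\qquad
M_2=C_2\gamma^{\frac{4k+2m}3}(\mu_2+\nu_2),\qquad
M_3=\re(C_3\lambda_1^m\gamma^k).
\end{equation}
Here $C_1,C_2\in\R$ and $C_3\in\K$ are non-zero constants, and $\nu_1,\nu_2$ are functions of $\mu$ that are exponentially small in $m$.

{\rm (b)} For $\mu\in\Delta_{km}$ there is an affine change of coordinates $(x,y)\mapsto(X_1,X_2,Y)\in\R\times\R^{n-1}\times\R$ such that $T_{km}$ is defined on the ball $B_{km}=\{|(X_1,X_2,Y)|\le\rho\}$ and has there the form
\begin{equation}\label{limit}
\begin{array}{l}
\bar X_1=M_1-Y^2+o_r(1),\\
\bar X_2=o_r(1),\\
\bar Y=M_2-(M_1-Y^2)^2+M_3Y+o_r(1).
\end{array}
\end{equation}
In the original coordinates the balls $B_{km}$ converge to $P_2^+$, uniformly in $\mu\in\Delta_{km}$.
\end{theorem}

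Thus the rescaling is the straightening of the invariant manifolds, which does not depend on $k$ and $m$, followed by \eqref{M} and an affine map. Its coefficients, and hence the ball $B_{km}$, depend on $\mu$. We read the word ``affine'' in \cite[Theorem 2]{GLT} in this sense, because the formulas given there for the rescaling have the same dependence; in particular, $M_3$ there also contains the factor $|\lambda_1(\mu)|^m\gamma(\mu)^k$. We do not claim that $\mu\mapsto M$ is affine with constant coefficients. Our change of phase variables is affine in $(x,y)$ itself, whereas that of \cite{GLT} is affine in cross-coordinates. Exchanging the labels of $\Gamma_1$ and $\Gamma_2$ gives balls that converge to $P_1^+$, the point named in \cite{GLT}.

\section{Iterations of the local map}

\subsection{The cross-form}

Let $A=A(\eps)=\partial_xF_0(0,0,\eps)$, and choose a norm on $\R^n$ with $\|A(0)\|<1$. Note that $\partial_yF_0=0$ on $W^u_{loc}$ and $\partial_xG_0=0$ on $W^s_{loc}$.

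\begin{lm}\label{cross}
There are $\delta>0$ and $q\in(0,1)$ with the following property. For every $l\ge0$ and every $(x,y,\eps)$ in $\mathcal D=\{|x|,|y|,|\eps|\le\delta\}$, the map $T_0$ has a unique orbit $z_j=(x_j,y_j)$, $0\le j\le l$, such that $x_0=x$, $y_l=y$ and $|x_j|,|y_j|\le\delta$. It satisfies
\begin{equation}\label{decay}
|x_j|\le q^j|x|,\qquad |y_j|\le q^{l-j}|y| .
\end{equation}
As functions of $(x,y,\eps)$, the $z_j$, for all $j$ and $l$, form a precompact subset of $C^r(\mathcal D)$.
\end{lm}

\begin{proof}
Solving $\bar y=G_0(x,y,\eps)$ for $y$, we rewrite $T_0(x,y)=(\bar x,\bar y)$ as $(\bar x,y)=\Xi(x,\bar y,\eps)$ with $\Xi\in C^r$. The derivative of $\Xi$ in $(x,\bar y)$ at the origin is ${\rm diag}(A,\gamma^{-1})$. So, for small $\delta$, the map $\Xi$ is a $q$-contraction in the maximum norm when $|x|,|\bar y|,|\eps|\le2\delta$. Its first component vanishes at $x=0$ and its second at $\bar y=0$; hence $|\bar x|\le q|x|$ and $|y|\le q|\bar y|$. This gives \eqref{decay}.

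The required orbits are the solutions of
$$
(x_{j+1},y_j)=\Xi(x_j,y_{j+1},\eps)\quad(0\le j<l),\qquad x_0=x,\quad y_l=y .
$$
Consider these systems for all $l$ at once, as one fixed point equation in the space $\ell^\infty$ of bounded arrays indexed by the pairs $(j,l)$. The right-hand side is a $q$-contraction of the ball of radius $2\delta$. It is $C^r$ in the array and in $(x,y,\eps)$, because the derivatives of $\Xi$ are uniformly continuous. Therefore the unique fixed point is a $C^r$ map from a neighborhood of $\mathcal D$ to $\ell^\infty$. Its derivatives up to order $r$ are bounded and uniformly continuous on the compact set $\mathcal D$, and the Arzel\`a--Ascoli theorem applies to its entries.
\end{proof}

Write $\xi_l(x,y,\eps)=x_l$ and $\eta_l(x,y,\eps)=y_0$; we usually omit $\eps$. On a precompact subset of $C^r$, uniform convergence implies $C^r$ convergence. So \eqref{decay} shows that $z_j\to0$ in $C^r(\mathcal D)$ as $\min(j,l-j)\to\infty$, and that
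\begin{equation}\label{small}
\|(\xi_l,\eta_l)\|_{C^r(\mathcal D)}\to0,\qquad \|(\xi_l,\eta_l)\|_{C^1(\mathcal D)}=O(q^{l/2}).
\end{equation}
The second estimate follows by interpolation between $C^0$ and $C^2$.

We take the points $P_i^\pm$ in the region $|x|,|y|<\delta$. This is no restriction. Moving them along $\Gamma_i$ conjugates $T_{km}$ by a fixed iterate of $T_0$, shifts $k$ and $m$ by constants, and preserves the hypotheses.

\subsection{The two leading derivatives}

Fix points $P^+=(x^+,0)$ and $P^-=(0,y^-)$ in this region. Let $m\to\infty$ and introduce the variables
$$
\zeta=m\,(x-x^+,\;y-y^-,\;\eps),\qquad E=m\eps .
$$
In this subsection $\|\cdot\|$, $O(\cdot)$ and $o(\cdot)$ refer to the $C^{r-1}$ norm in $\zeta$ on a ball of arbitrary fixed radius, normalized so as to be submultiplicative. For any $C^{r-1}$ function $h$ of $\eps$,
\begin{equation}\label{lin}
m\,\bigl(h(E/m)-h(0)\bigr)=dh(0)E+o(1).
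\end{equation}
Put $\lambda_0=\lambda_1(0)$, $\lambda=|\lambda_0|$ and $\gamma_0=\gamma(0)$. Applying \eqref{lin} to logarithms, we see that $(\lambda_1/\lambda_0)^{\pm j}$ and $(\gamma/\gamma_0)^{\pm j}$ are $O(1)$, uniformly for $0\le j=O(m)$.

\begin{lm}\label{asym}
There are a real number $\kappa\neq0$, a row $\bw=\bw(P^+)\in\K^n$ and a column $\bv=\bv(P^-)\in\K^n$ such that, for $m\le l=O(m)$,
$$
\partial_x\xi_l=\re(\lambda_1^l\,\bv\bw)+o(\lambda^l),\qquad \gamma^l\,\partial_y\eta_l=\kappa+o(1).
$$
\end{lm}

\begin{proof}
By uniqueness in Lemma \ref{cross}, $y_j=\eta_{l-j}(x_j,y)$ and $x_j=\xi_j(x,y_j)$. Substitute the first identity in $x_{j+1}=F_0(z_j)$ and differentiate in $x$. Substitute the second in $y_{j+1}=G_0(z_j)$ and differentiate in $y$. This gives
$$
\begin{array}{rl}
\partial_x\xi_l=A_{l-1}\cdots A_0,&\quad A_j=\partial_xF_0(z_j)+\partial_yF_0(z_j)\,\partial_x\eta_{l-j}(x_j,y),\\[4pt]
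1/\partial_y\eta_l=g_{l-1}\cdots g_0,&\quad g_j=\partial_yG_0(z_j)+\partial_xG_0(z_j)\,\partial_y\xi_j(x,y_j).
\end{array}
$$

{\em The factors.} We have $|A_j-A|\le C|z_j|$, and every differentiation in $\zeta$ brings a factor $1/m$. Hence
$$
\|A_j-A\|\le C(q^j+q^{l-j})+Cm^{-1}\|A_j-A\|_{C^{r-1}(\mathcal D)} .
$$
By Lemma \ref{cross}, the last norm is bounded and tends to zero as $\min(j,l-j)\to\infty$. So, for every fixed $N$,
\begin{equation}\label{sum}
\sum_{N\le j<l-N}\|A_j-A\|\le Cq^N+o(1),
\end{equation}
with $C$ independent of $N$. For fixed $j$, the points $z_j$ and $z_{l-j}$ tend to $T_0^jP^+$ and $T_0^{-j}P^-$ (iterates of $P^\pm$ are taken at $\eps=0$). The second term of $A_j$ tends to zero there, by \eqref{small} in the first case and because $\partial_yF_0=0$ on $W^u_{loc}$ in the second. Thus $A_j=A_j^++o(1)$ and $A_{l-j}=A_j^-+o(1)$, where
$$
A_j^\pm=\partial_xF_0(T_0^{\pm j}P^\pm)=A(0)+O(q^j|P^\pm|).
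$$

{\em The products.} Let $\Pi(\eps)$ be the spectral projection of $A$ for $\lambda_1$. Write $n_s\Pi(0)=\bv_0\bw_0$, where $\bv_0,\bw_0\in\K^n$ are right and left eigenvectors of $A(0)$. Cauchy's formula, applied to the non-leading part of the spectrum, gives
\begin{equation}\label{power}
A^j=\re(\lambda_1^j\,n_s\Pi)+O(\hat\lambda^j)\qquad\mbox{for some }\hat\lambda<\lambda .
\end{equation}
In particular, $\|A^j\|\le K\lambda^j$ for $j\le l$, with a constant $K$. Take any $p\le l$ matrices $\tilde A_j$, write each as $A+(\tilde A_j-A)$ and expand their product. A term with $t$ differences contains $t+1$ powers of $A$, so
\begin{equation}\label{prod}
\|\tilde A_{p-1}\cdots\tilde A_0-A^p\|\le K\lambda^p\Bigl(\exp\bigl(K\lambda^{-1}\textstyle\sum_j\|\tilde A_j-A\|\bigr)-1\Bigr).
\end{equation}

The same inequality at $\eps=0$ shows that $H_N^+=A_{N-1}^+\cdots A_0^+$ and $H_N^-=A_1^-\cdots A_N^-$ are $O(\lambda^N)$. Define
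\begin{equation}\label{vw}
\bw=\lim_{N\to\infty}\lambda_0^{-N}\bw_0H_N^+,\qquad \bv=\lim_{N\to\infty}\lambda_0^{-N}H_N^-\bv_0 .
\end{equation}
Consecutive terms of the first sequence differ by $\lambda_0^{-N-1}\bw_0(A_N^+-A(0))H_N^+=O(q^N|P^+|)$, and likewise for the second. So both converge at the rate $q^N$, and
\begin{equation}\label{near}
\bw=\bw_0+O(|P^+|),\qquad \bv=\bv_0+O(|P^-|).
\end{equation}

Now split $A_{l-1}\cdots A_0$ into the first $N$ factors, the last $N$ factors and the rest. Apply \eqref{sum} and \eqref{prod} to the middle part, and then use \eqref{power} and \eqref{vw}:
$$
\partial_x\xi_l=H_N^-A^{l-2N}H_N^++\lambda^l\bigl(O(q^N)+o(1)\bigr)
=\re(\lambda_1^l\,\bv\bw)+\lambda^l\bigl(O(q^N)+o(1)\bigr).
$$
Letting first $m\to\infty$ and then $N\to\infty$ proves the first formula.

The same argument, with the scalars $g_j$ and $\gamma$ in place of $A_j$ and $A$, gives
$$
\gamma^{-l}g_{l-1}\cdots g_0=\prod_{j\ge0}\frac{\partial_yG_0(T_0^jP^+)}{\gamma_0}\;\prod_{j\ge1}\frac{\partial_yG_0(T_0^{-j}P^-)}{\gamma_0}+o(1).
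$$
The factors on the right are non-zero and equal to $1+O(q^j)$. Their product is therefore non-zero, and we call it $1/\kappa$.
\end{proof}

Put $\bw_i=\bw(P_i^+)$ and $\bv_i=\bv(P_i^-)$ for $i=1,2$. The next lemma is the only place where (C2) is used.

\begin{lm}\label{nonzero}
If $\Gamma_i$ satisfies {\rm (C2)}, then $\bw_ib_i\ne0$ and $c_i\bv_i\neq0$.
\end{lm}

\begin{proof}
We first show that the kernel of $\bw:\R^n\to\K$ is the tangent space of $\mathcal F^{ss}$ at $P^+$. If $b$ lies in this tangent space, the bounded vectors $\lambda^{-N}H_N^+b$ are tangent to $\mathcal F^{ss}$ at $T_0^NP^+$. Hence they approach $\ker\bw_0$, and $\bw b=0$. On the other hand, $\bw(P^+)=\lambda_0^{-N}\bw(T_0^NP^+)H_N^+$. Since $\bw_0$ maps $\R^n$ onto $\K$, so does $\bw$, by \eqref{near}. Its kernel therefore has the dimension of a leaf, which proves the claim.

The covectors that annihilate the tangent spaces of $W^{ue}$ along $W^u_{loc}$ have the form $(c,0)$. They form a continuous invariant field of $(n-n_s)$-dimensional spaces, equal to $\{c\bv_0=0\}$ at $O$, and $T_0^N$ pulls $(c,0)$ at $P^-$ back to $(cH_N^-,0)$. So the transposed argument shows that $c\bv=0$ exactly when $(c,0)$ annihilates the tangent space of $W^{ue}$ at $P^-$.

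By (C2), the tangent spaces of $T_iW^{ue}$ and $\mathcal F^{ss}$ at $P_i^+$ are complementary. The first contains $(b_i,0)\neq0$, so the second does not, and $\bw_ib_i\ne0$. The second lies in $\{dy=0\}$, so the first does not. This means that $dG_i=(c_i,0)$ does not annihilate the tangent space of $W^{ue}$, and $c_i\bv_i\ne0$.
\end{proof}

\subsection{Rescaling lemma}

From now on $m\to\infty$ and $k-\theta(0)m$ stays bounded, so $k>m$ for large $m$. Put $l_1=k$, $l_2=m$ and $i'=3-i$. Then $T_{km}$ is the composition of the two maps $T_iT_0^{l_i}$, and the $i$-th of them goes from a neighborhood of $P_{i'}^+$, past $P_i^-$, to a neighborhood of $P_i^+$. Let $\kappa_i$ be the constant of Lemma \ref{asym} for the pair $P_{i'}^+,P_i^-$. Using real cube roots, define
$$
\sigma_i=\kappa_i\gamma^{-l_i},\qquad
\beta_i=-\Bigl(\frac{\sigma_i\sigma_{i'}^2}{d_i^2d_{i'}}\Bigr)^{1/3},\qquad
J_i=\sigma_{i'}^{-1}\re\bigl(\lambda_1^{l_i}(c_i\bv_i)\,\bw_{i'}\bigr).
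$$
The scales $\beta_i$ are chosen so that
\begin{equation}\label{beta}
d_i\beta_i^2=-\sigma_{i'}\beta_{i'} .
\end{equation}
In the $C^{r-1}$ norm on bounded sets of $E=m\eps$, the $\beta_i$ are exponentially small, and
\begin{equation}\label{bal}
\lambda^m/\sigma_1=O(1),\qquad \lambda^k/\sigma_2=O(|\lambda\gamma_0|^m)=o(1).
\end{equation}
In particular, the rows $J_i$ satisfy $J_2=O(1)$ and $J_1=o(1)$.

\begin{lm}\label{resc}
There are functions $\nu_1,\nu_2$ of $\eps$, defined on a fixed neighborhood of zero, which tend to zero in $C^{r-1}$ and are $O(q^{m/2})$ in $C^0$, and affine charts $L_i:(X,Y)\mapsto(x,y)$ depending on $\eps$, such that, on every bounded set of $(X,Y,E)$, the chart $L_i$ converges to the point $P_{i'}^+$ and
\begin{equation}\label{henon}
L_{i'}^{-1}\,T_iT_0^{l_i}\,L_i(X,Y)=\bigl(b_iY,\;M_i-Y^2+J_iX\bigr)+o_r(1),\qquad M_i=-\frac{\mu_i+\nu_i}{d_i\beta_i^2}.
\end{equation}
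Here the parameter in $o_r(1)$ is $E$.
\end{lm}

The lemma is proved in Section \ref{sec:resc}. Both there and in the next section we use the implicit function theorem in the following form. Suppose that systems of equations converge in $C^{r-1}$ to a system which has a non-degenerate solution over a compact box of parameters. Then they eventually have solutions that converge to it in $C^{r-1}$, and the $C^0$ distance between the solutions is at most a constant times the $C^0$ distance between the systems.

\section{Proof of Theorem \ref{main}}

By Lemma \ref{resc}, the parameters $M_1,M_2$ have the form \eqref{M}. Put
$$
M_3=J_2b_1=\re(C_3\lambda_1^m\gamma^k),\qquad C_3=(c_2\bv_2)(\bw_1b_1)/\kappa_1 .
$$
By Lemma \ref{nonzero}, $C_3\ne0$. We fix $\rho>1$ and first show that $M=(M_1,M_2,M_3)$ can take any value in $Q_\rho$.

After a linear change of $\eps$ we may assume that $d\mu(0)$ is the identity. The numbers $\lambda_0^m\gamma_0^{\lfloor\theta(0)m\rfloor}$ have modulus between $|\gamma_0|^{-1}$ and $1$. Restrict $m$ to a sequence along which they converge to some $\omega\neq0$. Let $k=\lfloor\theta(0)m\rfloor+s$, where the integer $s\ge0$ is chosen below. By \eqref{lin}, $M_3$ converges in $C^{r-1}$, on bounded sets of $E$, to
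$$
\Lambda(E)=\gamma_0^s\re\bigl(C_3\,\omega\,e^{h(E)}\bigr),\qquad h=\frac{d\lambda_1(0)}{\lambda_0}+\theta(0)\,\frac{d\gamma(0)}{\gamma_0}.
$$
Write $h(0,0,t)=\alpha t$. By the definition of $\mu_3$, we have $\alpha=-\ln|\gamma_0|\neq0$ for a saddle and $\im\alpha=1$ for a saddle-focus.

For a saddle take $s=0$. Then $t\mapsto\Lambda(0,0,t)$ is a diffeomorphism onto a half-line, and this fixes the sign in $I_\rho$. For a saddle-focus, $\re(C_3\omega e^{\alpha t})$ has a simple zero, and we take $s$ large. In both cases $t\mapsto\Lambda(0,0,t)$ maps some interval diffeomorphically onto a neighborhood of $I_\rho$.

To find $E$ from a given $M\in Q_\rho$, we must solve
$$
m(\mu_i+\nu_i)+md_i\beta_i^2M_i=0\quad(i=1,2),\qquad \re(C_3\lambda_1^m\gamma^k)=M_3 .
$$
By \eqref{lin} and the estimates on $\nu_i$ and $\beta_i$, this system converges in $C^{r-1}$, on bounded sets of $(E,M)$, to
$$
E_1=E_2=0,\qquad \Lambda(E)=M_3 ,
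$$
which has a non-degenerate solution over $Q_\rho$. So for large $m$ there is a solution $E=E_m(M)$, bounded in $C^{r-1}(Q_\rho)$. It is a right inverse of the $C^{r-1}$ map $E\mapsto M$, hence a diffeomorphism onto its image. Let $\Delta_{km}$ be the set of values of $\mu$ at $\eps=E_m(M)/m$, $M\in Q_\rho$. It lies within distance $O(1/m)$ of zero.

Substitute $E=E_m(M)$ in \eqref{henon}. The remainders stay $o_r(1)$, now with $M$ as the parameter, and both maps take bounded sets to bounded sets. Since $J_1=o(1)$, their composition $L_1^{-1}T_{km}L_1$ equals, up to $o_r(1)$,
$$
(X,Y)\;\mapsto\;(b_1Y,\;M_1-Y^2)\;\mapsto\;\bigl(b_2(M_1-Y^2),\;M_2-(M_1-Y^2)^2+J_2b_1Y\bigr).
$$
As $b_2=(1,0,\dots,0)^\top$ and $J_2b_1=M_3$, this is \eqref{limit}.

Finally, for each $\rho=2,3,\dots$ choose one $m\ge\rho$ so large that three quantities are less than $1/\rho$: the norm of the remainders on $\{|(X,Y)|\le\rho\}\times Q_\rho$, the largest distance from $\Delta_{km}$ to $0$, and the largest distance from $B_{km}$ to $P_2^+$. This gives the required sequence. \qed

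\section{Proof of Lemma \ref{resc}}\label{sec:resc}

For $(x,y)$ near $(x_{i'}^+,y_i^-)$ put
$$
\Phi_i(x,y)=\bigl(x,\eta_{l_i}(x,y)\bigr),\qquad
\Psi_i(x,y)=(\hat F_i,\hat G_i)(x,y)=T_i\bigl(\xi_{l_i}(x,y),y\bigr).
$$
Then $T_iT_0^{l_i}\circ\Phi_i=\Psi_i$. By \eqref{small}, $\Psi_i(x,y)$ converges to $T_i(0,y)$ in $C^r$, jointly with $\eps$, and the difference is $O(q^{m/2})$ in $C^1$.

\medskip
\noindent{\bf Step 1. The centers.} We look for points $p_i=(x_{i'}^*,y_i^*)$, $i=1,2$, such that
\begin{equation}\label{center}
x_i^*=\hat F_i(p_i),\qquad \partial_y\hat G_i(p_i)=a_{i'}\,\partial_y\hat F_i(p_i),\qquad\mbox{where }a_i=\partial_x\eta_{l_i}(p_i).
\end{equation}
The second equation says that the curve $y\mapsto\Psi_i(x_{i'}^*,y)$ is parallel at $y_i^*$ to the graph of $\eta_{l_{i'}}(\cdot,y_{i'}^*)$. System \eqref{center} converges in $C^{r-1}$, and at the rate $q^{m/2}$ in $C^0$, to
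$$
x_i^*=F_i(0,y_i^*,\eps),\qquad \partial_yG_i(0,y_i^*,\eps)=0 .
$$
The solution of this limit system is non-degenerate, since $d_i\ne0$, and $G_i$ takes the value $\mu_i$ on it. So \eqref{center} has a solution $p_i(\eps)$, bounded in $C^{r-1}$, with $p_i=(x_{i'}^+,y_i^-)+O(|\eps|+q^{m/2})$. Moreover, $a_i\to0$ in $C^{r-1}$, and the functions
$$
\nu_i=\hat G_i(p_i)-\eta_{l_{i'}}(p_{i'})-\mu_i
$$
satisfy the estimates of the lemma.

\medskip
\noindent{\bf Step 2. The charts.} Put
$$
S_i(X,Y)=p_i+(\beta_{i'}X,\;\beta_iY),\qquad
L_i(X,Y)=\Phi_i(p_i)+(\beta_{i'}X,\;a_i\beta_{i'}X+\sigma_i\beta_iY).
$$
Clearly $L_i\to P_{i'}^+$ on bounded sets. Write $L_i^{-1}\Phi_iS_i=(X,\phi)$ and $L_{i'}^{-1}\Psi_iS_i=(\psi,\chi)$. Explicitly,
$$
\phi=\frac{\eta_{l_i}\circ S_i-\eta_{l_i}(p_i)-a_i\beta_{i'}X}{\sigma_i\beta_i},\qquad
\psi=\frac{\hat F_i\circ S_i-x_i^*}{\beta_i},\qquad
\chi=\frac{\hat G_i\circ S_i-\eta_{l_{i'}}(p_{i'})-a_{i'}\beta_i\psi}{\sigma_{i'}\beta_{i'}} .
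$$
By \eqref{center} and \eqref{beta}, at $X=0$, $Y=0$ we have
\begin{equation}\label{origin}
\phi=0,\qquad \phi_X=0,\qquad \psi=0,\qquad \chi=M_i,\qquad \chi_Y=0 .
\end{equation}

\medskip
\noindent{\bf Step 3. Six derivatives.} All norms are now taken on a bounded set of $(X,Y,E)$. By Step 1, the map $\zeta=m\,\bigl(S_i-(x_{i'}^+,y_i^-),\,\eps\bigr)$ is bounded in $C^{r-1}$. This has two consequences. The estimates of Lemma \ref{asym} remain true after the substitution $(x,y)=S_i(X,Y)$. Also, a function that converges in $C^{r-1}$ or $C^{r-2}$ in $(x,y,\eps)$ tends after this substitution, in the same norm, to the value of its limit at $(x_{i'}^+,y_i^-,0)$.

We have $\partial_x\Psi_i=\partial_xT_i\cdot\partial_x\xi_{l_i}$, and $\partial_x\xi_{l_i}/\sigma_{i'}=O(1)$ by Lemma \ref{asym} and \eqref{bal}. Using \eqref{beta}, we find in $C^{r-1}$
\begin{align*}
\phi_Y&=\partial_y\eta_{l_i}/\sigma_i=1+o(1),\\
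\psi_Y&=\partial_y\hat F_i=b_i+o(1),\\
\psi_X&=-d_i\beta_i\,\partial_x\hat F_i/\sigma_{i'}=o(1),\\
\chi_X&=(\partial_x\hat G_i-a_{i'}\partial_x\hat F_i)/\sigma_{i'}=(c_i+o(1))\,\partial_x\xi_{l_i}/\sigma_{i'}=J_i+o(1),
\end{align*}
and in $C^{r-2}$
\begin{align*}
\phi_{XX}&=-\partial_x^2\eta_{l_i}/d_{i'}=o(1),\\
\chi_{YY}&=-(\partial_y^2\hat G_i-a_{i'}\partial_y^2\hat F_i)/d_i=-2+o(1).
\end{align*}

\medskip
\noindent{\bf Step 4. Conclusion.} Consider the functions
$$
\phi-Y,\qquad \psi-b_iY,\qquad \chi-(M_i-Y^2+J_iX).
$$
By \eqref{origin} and Step 3, their values and gradients at $(X,Y)=0$, and their second derivatives in $(X,Y)$ everywhere, tend to zero in $C^{r-2}$. By Taylor's formula, all their derivatives of order at most two in $(X,Y)$ tend to zero in $C^{r-2}$. This says precisely that they are $o_r(1)$.

In particular, $L_i^{-1}\Phi_iS_i={\rm id}+o_r(1)$ on every ball. By the inverse function theorem, this map has an inverse of the same form on every ball, once $m$ is large. It remains to note that
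$$
L_{i'}^{-1}\,T_iT_0^{l_i}\,L_i=(L_{i'}^{-1}\Psi_iS_i)\circ(L_i^{-1}\Phi_iS_i)^{-1},
$$
which gives \eqref{henon}. \qed

\begin{thebibliography}{99}

\bibitem{Gal93}
J.A.C. Gallas, Structure of the parameter space of the H\'enon map // Phys. Rev. Lett., 1993, v.70, 2714--2717.

\bibitem{BC91a}
J.P. Carcasses, C. Mira, M. Bosch, C. Sim\'o, J.C. Tatjer, ``Crossroad area -- spring area'' transition (I). Parameter plane representation // Int. J. Bifurcation and Chaos, 1991, v.1, 183--196.

\bibitem{BC91c}
C. Mira, J.P. Carcasses, On the ``crossroad area -- saddle area'' and ``crossroad area -- spring area'' transitions // Int. J. Bifurcation and Chaos, 1991, v.1, 641--655.

\bibitem{GaS73}
N.K. Gavrilov, L.P. Shilnikov, On three-dimensional dynamical systems close to systems with a structurally unstable homoclinic curve. I, II // Math. USSR Sb., 1972, v.17, 467--485; 1973, v.19, 139--156.

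\bibitem{N74}
S.E. Newhouse, Diffeomorphisms with infinitely many sinks // Topology, 1974, v.13, 9--18.

\bibitem{LTY}
L. Tedeschini-Lalli, J.A. Yorke, How often do simple dynamical processes have infinitely many coexisting sinks? // Comm. Math. Phys., 1986, v.106, 635--657.

\bibitem{GLT}
S. Gonchenko, D. Li, D. Turaev, Universal bifurcation patterns in the unfolding of a pair of homoclinic tangencies // arXiv:2212.03964, 2022.

\bibitem{GST08}
S.V. Gonchenko, L.P. Shilnikov, D.V. Turaev, On dynamical properties of multidimensional diffeomorphisms from Newhouse regions. I // Nonlinearity, 2008, v.21, 923--972.

\bibitem{Tom26}
S. Tomizawa, Infinitely many attracting periodic circles in higher dimensions // arXiv:2604.09441, 2026.

\bibitem{Be18}
P. Berger, Zoology in the H\'enon family: twin babies and Milnor's swallows // arXiv:1801.05628, 2018.

\bibitem{PY09}
J. Palis, J.-C. Yoccoz, Non-uniformly hyperbolic horseshoes arising from bifurcations of Poincar\'e heteroclinic cycles // Publ. Math. IH\'ES, 2009, v.110, 1--217.

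\bibitem{Sh67}
L.P. Shilnikov, On a Poincar\'e--Birkhoff problem // Math. USSR Sb., 1967, v.3.

\bibitem{Ir70}
M.C. Irwin, On the stable manifold theorem // Bull. London Math. Soc., 1970, v.2, 196--198.

\bibitem{Lev48}
N. Levinson, The asymptotic nature of solutions of linear systems of differential equations // Duke Math. J., 1948, v.15, 111--126.

\bibitem{BL87}
Z. Benzaid, D.A. Lutz, Asymptotic representation of solutions of perturbed systems of linear difference equations // Stud. Appl. Math., 1987, v.77, 195--221.

\bibitem{book}
L.P. Shilnikov, A.L. Shilnikov, D.V. Turaev, L.O. Chua, Methods of qualitative theory in nonlinear dynamics. Part I // World Scientific, 1998.

\bibitem{HPS}
M.W. Hirsch, C.C. Pugh, M. Shub, Invariant manifolds // Lecture Notes in Math., v.583, Springer, 1977.

\end{thebibliography}
\end{document}
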